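\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathop{\rm tr}}
\title{Cancelling the conformal factor with squares and triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
I derive the cancellation of the conformal factor for the ensemble of all three-dimensional Lorentzian triangulations whose constant-time slices are flat tori. A time step of such a space-time is a tiling by squares and triangles. Combining the Bethe-ansatz solution of this tiling problem, due to Widom and Kalugin, with a concavity inequality proved here, I obtain, to leading order in the volume, (i) a positive kinetic term for the area {\it and} both Teichm\"uller parameters, with coefficients in closed form, (ii) a sharp entropy bound for all deformations, however large, whose bare kinetic term has the wrong sign, and (iii) a first-order transition at which the cancellation ends.
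\end{abstract}

\section{Introduction}

The Euclidean Einstein action is unbounded below, because the conformal mode of the metric has a negative kinetic term. Lorentzian (or causal) dynamical triangulations inherit this term after their Wick rotation. One of the main results reviewed in Loll's lectures \cite{loll} is that in three dimensions the configurations of lowest action nevertheless fail to dominate, being outnumbered by the others. The evidence for this on the lattice was numerical. To understand it analytically, she proposed to count space-times whose spatial slices are flat tori, and to compute
\begin{equation}
S^{\rm eff}=S-\ln(\mbox{number of interpolating triangulations}).
\label{seff}
\end{equation}
The kinetic part of this expression was left open. My question is therefore

\vspace{.4cm}
\parbox{12.5cm}{Does the counting of triangulations turn the indefinite kinetic term for the area $v$ and the Teichm\"uller parameter $\tau=\tau_1+i\tau_2$ into a positive one, and if so, for which couplings?}
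\vspace{.4cm}

I will answer it for the model defined by a single condition, that the slices be flat at {\it all} times, integer or not. The answer is yes for $0<\kappa_1<\kappa_1^*$, where $\kappa_1$ is the bare inverse Newton coupling and $1.034<\kappa_1^*<1.371$. The resulting Lagrangian is given in (\ref{lag}). Above $\kappa_1^*$ the conformal mode takes over, and it does so discontinuously.

The derivation uses two results from the theory of random tilings, stated as (\ref{K1}) and (\ref{K2}). They are exact in the usual sense of the Bethe ansatz. The conclusions just listed follow from them without further assumptions.

\section{Brief summary of earlier approaches}

The hexagon model of Dittrich and Loll \cite{hexagon} has flat tori at integer times and curved slices in between. Its entropy is proportional to the area, but the dependence on the boundary data that is needed in (\ref{seff}) was not determined. The idea of a model in which the two boundaries fix the action, so that only a counting problem remains, comes from that work. A continuum argument for the cancellation, under assumptions about renormalization, was given in \cite{dasgupta}.

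The closest analytic result is that of Benedetti, Loll and Zamponi \cite{blz}. Applying the replica trick to triangulations of product type, they found a Hamiltonian for the area whose kinetic term has the desired sign. Like the matrix-model approach \cite{abab}, it contains no Teichm\"uller parameters. These are essential for the question above, since reversing the overall sign of the action would cure the area while destabilizing $\tau$.

The joint dynamics of $v$ and $\tau$ has been studied in simulations by Budd \cite{budd} and by Budd and Loll \cite{buddloll}. Budd described the data by a kinetic term of Ho\v rava's type \cite{horava},
\begin{equation}
K_{ij}K^{ij}-\lambda K^2,
\label{dewitt}
\end{equation}
where $K_{ij}$ is the extrinsic curvature. This form is positive for $\lambda<1/2$, whereas general relativity has $\lambda=1$. I know of no earlier calculation of $\lambda$ from a sum over triangulations.

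\section{Geometry from squares and triangles}\label{geometry}

Set the length of the space-like edges to one, and consider a sandwich $[t,t+1]$ of topology $T^2\times[0,1]$, made of $N_{31}$, $N_{13}$ and $N_{22}$ tetrahedra of the three standard types. I impose the simplicial-manifold conditions on its universal cover. The slice at time $t+u$ cuts a (3,1)-tetrahedron in a blue equilateral triangle of side $1-u$, a (1,3)-tetrahedron in a red one of side $u$, and a (2,2)-tetrahedron in a rectangle with two sides of each colour. This is true before and after the Wick rotation.

The angles do not depend on $u$. Thus if one interior slice is flat, all of them are, and I will call the sandwich {\it flat}. Its middle slice, enlarged by a factor of two, lifts to a periodic tiling of the plane by unit squares and triangles. Edges of equal colour meet at multiples of $60^\circ$. Hence the blue edges point along a triangular lattice $\cal L$, and the red ones along its normals $\pm n_1,\pm n_2,\pm n_3$.

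Split the position of a vertex as $z=\beta+\rho$, by adding up separately the blue and the red edges of a path leading to it. Both parts extend affinely over the tiles. The derivative of $\beta$ is 1 on a blue triangle, 0 on a red one, and an orthogonal projection on a square. For $0<u<1$ the map $(1-u)\beta+u\rho$ therefore has a symmetric, uniformly positive derivative, and is a homeomorphism of the plane. It reproduces the slice at $t+u$. The limits $u\to0,1$ show that the two boundaries are quotients of $\cal L$ and of its rotation by $90^\circ$.

Conversely, given a periodic tiling with triangles of both colours, the map
\begin{equation}
(z,u)\mapsto\bigl((1-u)\beta(z)+u\rho(z),\,u\bigr)
\end{equation}
sweeps each tile into a tetrahedron, and these triangulate ${\bf R}^2\times[0,1]$. We conclude that {\it flat sandwiches are the same as periodic square-triangle tilings with triangles of both colours}.

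\subsection{The action of a sandwich}

A useful description of the tiling is borrowed from the honeycombs and puzzles of Knutson, Tao and Woodward \cite{ktw}; see also \cite{zj}. The preimage under $\beta$ of an edge $e$ of $\cal L$ is a stack of $m_e\geq0$ squares. That of a vertex is a convex red polygon, possibly degenerate, with side lengths $m_e$. It closes if and only if
\begin{equation}
\sum_{e\ \rm at\ the\ vertex}m_e\,\vec e=0,
\label{balance}
\end{equation}
where the unit vectors $\vec e$ point away from the vertex. Any non-negative integer solution of (\ref{balance}) gives a tiling, by pulling the blue triangles apart and inserting the stacks and polygons. Note that solutions can be added.

Let $v=\frac{\sqrt3}{4}N_{31}$ and $v'=\frac{\sqrt3}{4}N_{13}$ be the areas of the two tori, and let $F$ be the linear map taking the periods of the first to those of the second. As a function of $\beta$, the vector $\rho$ is constant on triangles and jumps by $m_en_e$ when an edge is crossed in the direction of its normal $n_e$. Its mean gradient is $F$, so that
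\begin{equation}
F=\frac1v\sum_e m_e\,n_en_e^T,\qquad N_{22}=v\tr F,\qquad v'=v\det F.
\label{F}
\end{equation}
In particular $F$ is symmetric, a fact known for tilings as the irrotational property \cite{oxborrow}. It lies in the cone
\begin{equation}
{\cal K}=\Bigl\{\sum_{j=1}^3\alpha_j\,n_jn_j^T\;:\;\alpha_j\geq0\Bigr\},
\end{equation}
whose interior contains the unit matrix. Call a point of $\cal K$ {\it rational} if all $\sqrt3\alpha_j$ are rational. Every such point is realized on a suitable torus by a superposition of straight lattice lines.

Being symmetric and positive, $F$ is fixed by the two boundary tori, taken with matching homology bases. Its eigenvalues are ${\rm e}^{(\delta\pm d)/2}$, where $\delta=\ln(v'/v)$ and $d$ is the distance from $\tau$ to $\tau'$ in the metric $|d\tau|^2/\tau_2^2$. Equation (\ref{F}) becomes the exact lattice identity
\begin{equation}
N_{22}=2\sqrt{vv'}\,\cosh(d/2).
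\label{n22}
\end{equation}

The Wick-rotated action is $S=\kappa_3N_3-\kappa_1N_1$, with boundary edges given weight one half to make it additive. Put $N_\triangle=N_{31}+N_{13}$. The space-like edges contribute $\frac34N_\triangle$ to $N_1$. The time-like edges are the vertices of the tiling, of which there are $\frac12N_\triangle+N_{22}$ by Euler's relation. Therefore
\begin{equation}
S=(\mu-k)(v+v')+2(\mu+k)\sqrt{vv'}\,\cosh(d/2),
\label{action}
\end{equation}
where I have introduced new couplings by
\begin{equation}
\mu-k=\frac{4\kappa_3-5\kappa_1}{\sqrt3},\qquad \mu+k=\kappa_3-\kappa_1.
\end{equation}
In terms of these,
\begin{equation}
\kappa_1=(4-\sqrt3)\mu+(4+\sqrt3)k.
\label{kappa}
\end{equation}

\subsection{The conformal mode}

The lattice analogue of the extrinsic curvature is the matrix
\begin{equation}
X=\frac{F-1}{F+1},\qquad\mbox{with eigenvalues}\quad a\pm b=\tanh\frac{\delta\pm d}{4}.
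\label{X}
\end{equation}
It is the mean gradient of $\rho-\beta$ with respect to $z$, which in the tiling literature is called the phason strain. Here $a$ measures dilation and $b$ shear. Write $D=\det X=a^2-b^2$, and let $A$ be the area of the tiling. Then
\begin{equation}
A=v\det(F+1)=v+v'+N_{22},\qquad AD=v\det(F-1)=v+v'-N_{22},
\label{AD}
\end{equation}
and (\ref{action}) takes the form
\begin{equation}
S=A\,(\mu-kD).
\label{bare}
\end{equation}
Since $-2D=\tr X^2-(\tr X)^2$, this is (\ref{dewitt}) with $\lambda=1$. For $k>0$ the kinetic term is negative on the whole cone $D>0$, and no choice of $k$ makes it positive definite.

The order parameter $\xi=N_1/N_3$ used in \cite{loll} is
\begin{equation}
\xi=1+\frac{1+D}{4(1+D)+\sqrt3\,(1-D)}.
\label{xi}
\end{equation}
As $D$ runs from $-1$ to 1, it covers the entire range from 1 to $5/4$ of the unrestricted theory. Imposing flatness has thus not removed the ``conformal maximum'' $\xi=5/4$.

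\section{Entropy of flat space-times}

The one-step propagator is ${\cal C}\,{\rm e}^{-S}$, where $\cal C$ counts the solutions of (\ref{balance}) with given $F$ on the given torus. I ignore translations and symmetry factors, which contribute only powers of the area. Define
\begin{equation}
h(F)=\limsup\frac{\ln{\cal C}}{v},\qquad \sigma(X)=\frac{h(F)}{\det(F+1)},
\label{entropy}
\end{equation}
where the upper limit is over all sequences of tori whose shortest period diverges and whose matrices (\ref{F}) tend to $F$. It is locally bounded, because $\cal C$ is at most the number of ways of distributing $N_{22}$ squares over $2\sqrt3v$ edges. To leading order in the volume,
\begin{equation}
S^{\rm eff}=A\,\bigl(\mu-kD-\sigma(X)\bigr).
\label{eff}
\end{equation}

\subsection{Input from the Bethe ansatz}\label{bethe}

The transfer matrix of the tiling problem was diagonalized by Widom \cite{widom}, and its thermodynamic limit was obtained by Kalugin \cite{kalugin}. I need two consequences of their solution. Let
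\begin{equation}
\nu(D)=\frac{1+D}{\sqrt3}+\frac{1-D}{2}=\nu_0\bigl(1+(2-\sqrt3)^2D\bigr),\qquad\nu_0=\frac{2+\sqrt3}{2\sqrt3},
\end{equation}
denote the number of vertices per unit area. Firstly, for pure dilations one has $\sigma(a\cdot1)=\psi(a^2)$, where
\begin{equation}
\begin{gathered}
\psi(D)=\nu(D)\,s(\eta),\qquad \tan\frac\eta2=(2-\sqrt3)\sqrt D,\\
s(\eta)=\ln\frac{27}{4}-\sum_{j=0}^5(1+c_j)\ln(1+c_j),\qquad c_j=\sin\Bigl(\eta+\frac{j\pi}3\Bigr).
\end{gathered}
\label{K1}
\end{equation}
Secondly, near $X=0$,
\begin{equation}
\sigma(X)=\sigma_0-K_va^2-K_\tau b^2+o(|X|^2),
\label{K2}
\end{equation}
with
\begin{equation}
\begin{aligned}
\sigma_0&=\nu_0\bigl[\ln108-2\sqrt3\ln(2+\sqrt3)\bigr]=0.12934\ldots,\\
K_\tau&=\frac{2-\sqrt3}{2\sqrt3}\bigl[\ln108+2\sqrt3\ln(2+\sqrt3)\bigr]=0.71504\ldots,\\
K_v&=4\sqrt3-6-K_\tau=0.21316\ldots
\end{aligned}
\end{equation}

Since normalizations matter, the rest of this subsection shows how these formulas come out in the present variables. The method is Kalugin's. It makes the customary assumptions that the roots of the leading state fill two arcs without holes, and that large cylinders and large tori have the same entropy density.

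Cut the tiling into rows of $M$ steps \cite{degier}. A step is a blue edge ${\rm e}^{-i\pi/12}$, a red edge ${\rm e}^{i\pi/12}$, or the horizontal diagonal of a square. Their fractions $1-P$, $1-Q$ and $r=P+Q-1$ are conserved. Give weights $x$ and $y$ to the squares of the other two orientations. There are $(1-P)M$ roots $\zeta_i$ and $(1-Q)M$ roots $\chi_j$, which satisfy
\begin{equation}
(\zeta_i/x)^M=\pm\prod_j(\zeta_i-\chi_j),\qquad(\chi_j/y)^M=\pm\prod_i(\chi_j-\zeta_i),
\end{equation}
and the eigenvalue is ${\rm e}^{Mf}=|\prod_i(\zeta_i/x)\prod_j(\chi_j/y)|^{1/2}$. Put
\begin{equation}
g_+(z)=1-\frac1M\sum_j\frac{z}{z-\chi_j},\qquad g_-(z)=1-\frac1M\sum_i\frac z{z-\zeta_i}.
\end{equation}
The $\zeta$-arc crosses the positive real axis and the $\chi$-arc the negative one. Their root densities are $Mg_\pm\,dz/2\pi iz$. On passing outwards, $g_-$ therefore jumps by $-g_+$ across the first arc, and $g_+$ by $-g_-$ across the second.

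Continue $g_\pm$ analytically from the origin, and let $I_\pm[g]$ be the finite part of $\int_0^{\pm\infty}g\,dz/z$. Integrating the definitions and the jumps gives
\begin{equation}
\begin{aligned}
\frac1M\sum_i\ln|\zeta_i|&=I_-[g_-]=I_+[g_-]+\ln x,\\
\frac1M\sum_j\ln|\chi_j|&=I_+[g_+]=I_-[g_+]+\ln y.
\end{aligned}
\label{ints}
\end{equation}
The jump conditions are solved by
\begin{equation}
z=\frac{\sin3w}{\cos(3w-3\eta)},\qquad g_\pm=G(w\pm\pi/6),
\end{equation}
where $G$ contains only harmonics of order $n=1,5,7,11,\ldots$ The values at zero and infinity require $G(\pm\pi/6)=1$, $G(\eta-\pi/3)=P$ and $G(\eta+\pi/3)=Q$.

The $n$th harmonic grows like $(z-z_0)^{-n/6}$ at the point $z_0$ corresponding to $w=i\infty$. If both arcs end there, only $n=1$ occurs. If their ends are a small distance $\Delta$ apart, the amplitudes scale as $\Delta^{(n-1)/6}$, and $n=7$ can be absorbed into $z_0$. Keeping $n=1,5$ is thus sufficient to second order in the fifth harmonic. For these two harmonics, comparison of poles gives, with $w_j=j\pi/3$ and $w_j'=w_j+\eta+\pi/6$,
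\begin{equation}
g\,\frac{dz}{z}=\sum_{j=-1}^1\Bigl[\frac{g(w_j)}{\sin(w-w_j)}-\frac{g(w_j')}{\sin(w-w_j')}\Bigr]dw.
\end{equation}
Put $c=\frac12\ln(108/\cos^23\eta)$ and $t_i=\ln\tan(\varphi_i/2)$, where $\varphi_{1,2}=\pi/6\pm\eta$ and $\varphi_3=\pi/2+\eta$. Then (\ref{ints}) yields
\begin{equation}
\begin{gathered}
\ln x=-cQ-t_1-t_3,\qquad\ln y=-cP-t_2+t_3,\\
f-r\ln xy=c\,(1+P^2+PQ+Q^2)+(P+2Q)t_1+(2P+Q)t_2+(Q-P)t_3.
\end{gathered}
\label{free}
\end{equation}

When only the first harmonic is present, $P,Q=\frac2{\sqrt3}\cos(\eta\mp\pi/3)$. The last line of (\ref{free}) then equals $2c+2\sum_it_i\cos\varphi_i$, which is $s(\eta)$ because $\cos3\eta=4\prod_i\sin\varphi_i$. At these points $f-r\ln xy$ is stationary, for fixed $P$ and $Q$, under a change of $\eta$ and under a rescaling of all roots. These two variations span the $(x,y)$-plane. Hence all three orientations of squares have density $r$ per vertex, $F$ is a dilation, and $s(\eta)$ is the entropy per vertex. Solving $r=\frac2{\sqrt3}\cos\eta-1=(1-D)/(6\nu(D))$ for $\eta$ gives (\ref{K1}).

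Next fix $P=Q=1/\sqrt3$, for which $X={\rm diag}(0,\epsilon)$, and vary $\eta$. To leading order, (\ref{free}) gives $\ln(x/y)=-6\eta$ and $f-r\ln xy=s(0)+3\eta^2$. By a Legendre transformation, the two weighted orientations differ in density by $2|\eta|$ per vertex, and the entropy per vertex is $s(0)-3\eta^2$. Averaging the gradient of $\rho-\beta$ over the tiles gives $|\epsilon|=2\sqrt3\nu_0|\eta|$. Thus $\sigma=\sigma_0-\epsilon^2/4\nu_0$, that is, $K_v+K_\tau=1/\nu_0$. Together with $K_v=-\psi'(0)$, this fixes the two coefficients in (\ref{K2}), which are the only ones allowed by the sixfold symmetry.

\subsection{Gluing sandwiches side by side}

Dilations form only a line in the three-dimensional space of deformations. To control the rest, I will prove that

\vspace{.4cm}
\parbox{12.5cm}{\it $h$ is concave on every segment in the interior of $\cal K$ whose end points $F_1$, $F_2$ differ by a matrix of rank one. Moreover, $h(F+\epsilon\cdot1)\geq h(F)$ for $F\in\cal K$ and $\epsilon>0$.}
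\vspace{.4cm}

\noindent As in the lamination arguments of elasticity theory, one alternates wide bands of types $F_1$ and $F_2$. The work lies in joining them without violating (\ref{balance}). The proof does not use the Bethe ansatz.

{\it Independent blocks.} Take a large torus that nearly realizes $h(F_i)$, and a fundamental parallelogram of perimeter $B=o(v)$. Call the edges within distance two of its boundary the collar. By averaging, every solution has a translate whose total multiplicity on the collar is $O(B)$. There are only ${\rm e}^{O(B)}$ such collar patterns, so one of them is shared by ${\rm e}^{v(h(F_i)-o(1))}$ solutions. If we cover the plane with copies of the parallelogram, these solutions can be inserted independently in each copy.

{\it Adjusting the mean.} Adding a fixed periodic system of straight lines preserves the number of choices, and shifts the mean by any desired rational point of $\cal K$. This proves the second assertion. It also lets us move the two means to rational points $F_1'$, $F_2'$, arbitrarily near $F_1$, $F_2$, such that
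\begin{equation}
F_1'\ell=F_2'\ell
\label{match}
\end{equation}
for a lattice vector $\ell$ not parallel to an edge. Indeed, $\ell^\perp(\ell^\perp)^T$ is an integer combination of the $n_jn_j^T$, so that such pairs approximate $(F_1+\epsilon\cdot1,F_2+\epsilon\cdot1)$ as closely as we like. One chooses them first, and the tori afterwards.

{\it Cutting bands.} Replace $\ell$ by a large multiple that is a period of both arrangements, and work on the cylinder ${\bf R}^2/{\bf Z}\ell$. Cut a wide band out of each arrangement, along lines parallel to $\ell$ that avoid the vertices. Give the blocks that meet the cuts a fixed reference filling. Prolong each severed edge outwards to $m_e$ straight rays, which restores (\ref{balance}).

The three lattice directions pointing to the right of $\ell$ have the form $e_1$, $e_2$ and $e_1+e_2$. Condition (\ref{balance}) allows a ray of the third kind to split into rays of the first two. Split all of them in this way, and similarly on the left. The numbers $M_1,M_2>0$ of rays that remain at a cut are such that $M_1e_1+M_2e_2$ is $F_i'\ell$ rotated by $90^\circ$. By (\ref{match}), they are the same at all four cuts.

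{\it Matching the rays.} Use coordinates $(z_1,z_2)$ in the basis $e_1,e_2$, in which $\ell=(\ell_1,\ell_2)$. A ray along $e_1$ is labelled by $z_2$ modulo $\ell_2$, and one along $e_2$ by $z_1$ modulo $\ell_1$. Two rays of different kinds meet again and again on the cylinder. At a meeting they may merge, run for one step along $e_1+e_2$, and split, which raises both labels by one. All other rays simply pass through.

Since the group of label changes is finite, these moves generate a subgroup. In the quotient all generators are identified up to sign, so the quotient is cyclic of order $\gcd(\ell_1,\ell_2)$. The only invariant of a system of rays is therefore its charge
\begin{equation}
\sum_{e_2\mbox{\scriptsize-rays}}z_1\;-\sum_{e_1\mbox{\scriptsize-rays}}z_2\quad\bmod\ \gcd(\ell_1,\ell_2).
\end{equation}
The charge does not depend on where the rays of the third kind were split, as $z_1-z_2$ is constant along them. Let the two cuts of a band differ by $\ell_1\ell_2$ times a period of its arrangement, so that their charges agree. Add to each band one line along $e_1$, placed so as to make this charge zero. This changes the mean by $O(1/|\ell|)$.

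The two bands can now be joined to each other at both ends, by layers whose width and total multiplicity are bounded independently of the widths of the bands. The result is a torus in which all unfrozen blocks can still be chosen freely. Let the widths diverge in the ratio $\theta:(1-\theta)$, then let $|\ell|\to\infty$, and finally remove the initial approximations. By the definition (\ref{entropy}),
\begin{equation}
h\bigl(\theta F_1+(1-\theta)F_2\bigr)\geq\theta h(F_1)+(1-\theta)h(F_2),
\end{equation}
which completes the proof.

\subsection{Beyond pure dilations}

Every symmetric $2\times2$ matrix differs from a dilation by a matrix of rank at most one. This leads to a bound valid for all deformations: {\it if $\alpha$ is either eigenvalue of $X$, then}
\begin{equation}
\sigma(X)\leq\psi(\alpha^2)+\psi'(\alpha^2)\,(D-\alpha^2).
\label{tangent}
\end{equation}

To see this, fix $\alpha$, put $F_0=\frac{1+\alpha}{1-\alpha}\cdot1$, and consider
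\begin{equation}
\Phi(F)=h(F)-\bigl[\psi(\alpha^2)-\alpha^2\psi'(\alpha^2)\bigr]\det(F+1)-\psi'(\alpha^2)\det(F-1).
\end{equation}
By (\ref{AD}), the claim is that $\Phi(F_0+R)\leq0$ for $R$ of rank one. Determinants are affine along rank-one lines, so $\Phi$ is concave along them. Being locally bounded and concave in three independent directions, it is continuous in the interior of $\cal K$. It is invariant under rotations by $60^\circ$. By (\ref{K1}), it vanishes at $F_0$ together with its derivative along dilations.

Suppose that $\Phi(F_0+R)=\gamma>0$ at an interior point. Let $R_1,R_2,R_3$ be the rotations of $R$ by $0^\circ$, $60^\circ$ and $120^\circ$. For small $\theta>0$ and any $F=F_0+O(\theta)$, concavity and continuity give
\begin{equation}
\Phi(F+\theta R_j)-\Phi(F)\geq\theta\,\bigl[\Phi(F+R_j)-\Phi(F)\bigr]=\theta\gamma+o(\theta).
\end{equation}
Applying this three times yields $\Phi(F_0+\theta\sum_jR_j)\geq3\theta\gamma+o(\theta)$. But $\sum_jR_j$ is a multiple of the unit matrix, so the left-hand side is $o(\theta)$, a contradiction. The boundary of $\cal K$ is covered by $h(F)\leq h(F+\epsilon\cdot1)$. This proves (\ref{tangent}).

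To use the bound we need the strict convexity of $\psi$. Convexity was noted in \cite{octagonal}, and it can be verified in a few lines. Differentiating (\ref{K1}) gives
\begin{equation}
s''+s=\ln(108/\cos^23\eta)-6.
\end{equation}
The function $W=s''\sin\eta-s'\cos\eta$ vanishes at $\eta=0$ and has derivative $6\tan3\eta\,\sin\eta>0$ for $0<\eta<\pi/6$. Hence $d^2s/d(\cos\eta)^2=W/\sin^3\eta>0$. Both $\nu$ and $\nu\cos\eta$ are affine in $D$, and so $\psi=\nu s$ is strictly convex in $D$.

A convex function lies above its tangents and below its chords. Since $\psi(0)=\sigma_0$, $\psi'(0)=-K_v$ and $\psi(1)=0$, we obtain from (\ref{tangent})
\begin{align}
\sigma(X)&\leq\psi(D)<\sigma_0(1-D)&&\mbox{for }0<D<1,\label{plus}\\
\sigma(X)&\leq\sigma_0+K_v|D|&&\mbox{for }D\leq0.\label{minus}
\end{align}
The first inequality in (\ref{plus}) is sharp for every $D$, since it is attained by dilations.

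\section{The fate of the conformal mode}

\subsection{For large deformations}

Inserting (\ref{plus}) in (\ref{eff}), we find on the entire cone $D\geq0$
\begin{equation}
S^{\rm eff}\geq A\,\bigl[\,\mu-\sigma_0+(\sigma_0-k)D\,\bigr].
\label{cancel}
\end{equation}
This should be compared with the bare action (\ref{bare}). For $0<k<\sigma_0$, {\it the entropy reverses the sign of the kinetic term for every deformation for which it was negative}. The reason is that the action and the entropy compete for the same building blocks. At fixed $A$ the action is lowered by removing (2,2)-tetrahedra, but without them there is nothing to rearrange. Indeed, (\ref{plus}) says that the entropy on this cone is at most $2\sigma_0N_{22}$.

Which sandwiches dominate at a given coupling? The action per unit area first reaches zero at
\begin{equation}
\mu_c(k)=\sup_X\bigl(\sigma(X)+kD\bigr).
\label{crit}
\end{equation}
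This is the critical line for large tori, and I call the maximizing deformations dominant. Let $\mu_-(k)$ be the same supremum restricted to $D\leq0$. It is continuous and non-increasing, and by (\ref{minus})
\begin{equation}
\sigma_0\leq\mu_-(k)\leq\sigma_0+\max(0,K_v-k).
\label{mum}
\end{equation}
On the remaining range we must maximize $\psi(D)+kD$. This function is strictly convex, with end values $\sigma_0$ and $k$. Thus {\it no value $0<D<1$ is dominant at any coupling}, and $\mu_c=\max(\mu_-(k),k)$. The two branches cross at a unique point $k_*$, for which (\ref{mum}) gives $\sigma_0\leq k_*\leq\frac12(\sigma_0+K_v)$.

The slope of $\mu_c$ lies between $-1$ and 1, so by (\ref{kappa}) $\kappa_1$ increases with $k$ along the critical line. At the crossing it equals $\kappa_1^*=8k_*$, and hence
\begin{equation}
1.034<8\sigma_0\leq\kappa_1^*\leq4(\sigma_0+K_v)<1.371.
\end{equation}
By (\ref{xi}), the dominant sandwiches satisfy
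\begin{equation}
\begin{aligned}
\xi&\leq1+\frac1{4+\sqrt3}=1.174\ldots&&\mbox{for }\kappa_1<\kappa_1^*,\\
\xi&\to\frac54&&\mbox{for }\kappa_1>\kappa_1^*.
\end{aligned}
\label{jump}
\end{equation}
The first line is the analytic counterpart of the numerical observation in \cite{loll} that $\xi$ keeps away from its conformal maximum. The second shows that in the flat model this does not hold for all couplings. The order parameter jumps at $\kappa_1^*$, so the transition is of first order. A first-order transition at which the (2,2)-tetrahedra disappear was also reported in simulations of the unrestricted model \cite{ajl}.

\subsection{For small deformations}

Consider a smooth history $(v(t),\tau(t))$ sampled in finitely many small steps. Each step can be approximated by a rational $F$, and enlarging all tori by a common factor realizes the whole sequence on the lattice. I first take the tori large, and then the steps small, with $\mu-\sigma_0=O(|X|^2)$. By (\ref{X}), we have $a\simeq\dot v/4v$, $b\simeq|\dot\tau|/4\tau_2$ and $A\simeq4v$. Equations (\ref{eff}) and (\ref{K2}) then give
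\begin{equation}
S^{\rm eff}=\int dt\,\Bigl[\frac{K_v-k}{4}\,\frac{\dot v^2}{v}+\frac{K_\tau+k}4\,v\,\frac{\dot\tau_1^2+\dot\tau_2^2}{\tau_2^2}+4(\mu-\sigma_0)\,v\Bigr].
\label{lag}
\end{equation}
This is the effective action we were looking for. It is modular-invariant, and both Teichm\"uller parameters are dynamical. Its kinetic term is positive definite precisely for
\begin{equation}
-K_\tau<k<K_v,
\end{equation}
an interval of length $4\sqrt3-6$. This includes the whole part $0<\kappa_1<\kappa_1^*$ of the critical line. Indeed, $k<k_*<K_v$ there, while (\ref{kappa}) and (\ref{mum}) give $\kappa_1\leq(4-\sqrt3)(\sigma_0+K_v)+2\sqrt3k$, and so $k>-0.23$.

The form (\ref{dewitt}) evaluates to $(\frac12-\lambda)\dot v^2/v^2+|\dot\tau|^2/2\tau_2^2$. Comparing with (\ref{lag}), we read off
\begin{equation}
\lambda=1-\frac{2\sqrt3-3}{K_\tau+k}.
\label{lambda}
\end{equation}
The entropy thus has two effects. It renormalizes the inverse Newton constant from $k$ to $k+K_\tau$, and it adds a term in $K^2$ whose coefficient does not depend on the couplings. Only the second can make the kinetic term definite. The Hamiltonian function belonging to (\ref{lag}) is
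\begin{equation}
H=\frac{v\,p_v^2}{K_v-k}+\frac{\tau_2^2\,(p_1^2+p_2^2)}{(K_\tau+k)\,v}+4(\mu-\sigma_0)\,v.
\end{equation}
It is non-negative for $\mu\geq\sigma_0$, and its first term has the form anticipated in \cite{loll} on dimensional grounds.

One point remains conditional. I have shown that $X=0$ is a local minimum of $S^{\rm eff}/A$, but (\ref{minus}) does not exclude a lower minimum at finite shear. The usual random-tiling hypothesis \cite{henley}, supported by Widom's numerical work \cite{widom}, is that $\sigma\leq\sigma_0$ everywhere. If one adopts it, $\mu_-(k)=\sigma_0$ for $k\geq0$. Then $X=0$ is the absolute minimum for $0\leq k<\sigma_0$, and the transition lies exactly at $\kappa_1^*=8\sigma_0$, where $\lambda=0.450\ldots$ The growth of $\lambda$ towards a value near $1/2$ at the transition agrees qualitatively with the measurements in \cite{budd}.

\section{Brief conclusion}

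Requiring all spatial slices to be flat turns three-dimensional Lorentzian gravity into a solvable tiling problem, which retains both the conformal instability and an extensive entropy. We have seen that the entropy wins up to a finite coupling. Earlier analytic work gave the kinetic term of the area alone. Here we have obtained the full kinetic metric (\ref{lag}), the bound (\ref{cancel}) for finite deformations, and the transition (\ref{jump}).

These results have two limitations. Firstly, the geometry of Sec.~\ref{geometry} and the concavity of the entropy are proved outright, but the explicit entropies, and the conclusions drawn from them, rest on the Bethe-ansatz solution of Sec.~\ref{bethe}. Secondly, the results concern the flat model, at leading order in the volume, for tori that are large in both directions. Thin tori, subleading potentials and the operator ordering in $H$ are not controlled. A quantum continuum limit would require all of these, as well as an understanding of the arithmetic constraint which (\ref{n22}) places on consecutive tori. Whether curved slices change only the coefficients in (\ref{lag}) is an open question.

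\end{document}
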